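\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\R^N}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{An elementary proof of the starshapedness of superlevel sets
for the fractional Laplacian in starshaped rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jarohs, Kulczycki and Salani proved, under suitable conditions on $f$, that
solutions of
\[
-(-\Delta)^{\alpha/2}u=f(x,u)\ \text{ in } D_0\setminus\overline{D}_1,\qquad
u=0\ \text{ in }\rn\setminus D_0,\qquad u=1\ \text{ in }\overline{D}_1
\]
have starshaped superlevel sets when $D_0$ and $D_1$ are starshaped. We derive
all parts of their theorem from one elementary inequality between the maximum of
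a function and its mean over a ball. No potential theory, regularity theory or
Sobolev space is used. The proof needs no condition on the boundaries, and in
bounded rings it gives strict starshapedness even if $D_0$ and $D_1$ are merely
starshaped and $f$ is not monotone in $u$.
\end{abstract}

\section{Introduction}

Let $N\ge1$ and $\alpha\in(0,2)$. This note is concerned with the shape of the
solutions of
\begin{equation}\label{prob}
\begin{aligned}
-(-\Delta)^{\alpha/2}u&=f(x,u)&&\text{in } D:=D_0\setminus\overline{D}_1,\\
u&=0&&\text{in }\rn\setminus D_0,\\
u&=1&&\text{in }\overline{D}_1,
\end{aligned}
\end{equation}
for open sets $D_0,D_1\subset\rn$ with $\overline{D}_1\subset D_0$. We
abbreviate $L=(-\Delta)^{\alpha/2}$. If $v\in C^2_b(\rn)$, that is, if $v$ and
its derivatives up to order two are bounded and continuous, then
\begin{equation}\label{def}
Lv(x)=c_{N,\alpha}\,\mathrm{p.v.}\!\int_{\rn}\frac{v(x)-v(y)}{|x-y|^{N+\alpha}}\,dy
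=\frac{c_{N,\alpha}}2\int_{\rn}\frac{2v(x)-v(x+y)-v(x-y)}{|y|^{N+\alpha}}\,dy,
\end{equation}
where $c_{N,\alpha}>0$ is the usual constant. For a function $v$ which is only
bounded and continuous, $Lv$ is the distribution
$\varphi\mapsto\int_{\rn}v\,L\varphi$. As in \cite{JKS}, a \emph{solution} of
\eqref{prob} is a bounded continuous function on $\rn$ which takes the
prescribed values outside $D$ and satisfies the equation in $D$ in the sense of
distributions.

Several geometric properties are known to pass from the domain to the solution
in problems of this kind; see \cite{NR} for convexity when $\alpha=1$ and
\cite{SoV} for radial symmetry. Starshapedness was established by Jarohs,
Kulczycki and Salani \cite{JKS}. Jarohs \cite{J} then gave a variational proof
for weak solutions in bounded rings. It extends to the fractional $p$-Laplacian,
and for $p=2$ it covers $f(x,u)=q(x)u+g(x)$ with $q\ge0$. Our aim is a short
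and self-contained proof of the whole main theorem of \cite{JKS}.

A set $A\subset\rn$ is \emph{starshaped} if $sA\subset A$ for all $s\in[0,1]$.
It is \emph{strictly starshaped} if $0$ is an interior point of $A$ and each ray
from $0$ meets $\partial A$ exactly once. A bounded open strictly starshaped set
is starshaped: by connectedness it contains precisely the part of each ray that
precedes the boundary point. The superlevel sets of $u$ are
$U(\ell)=\{x\in\rn: u(x)\ge\ell\}$.

We work with the following hypotheses. Those on $f$ are taken from \cite{JKS}.
\begin{enumerate}
\item[(S)] $D_0$ and $D_1$ are open and starshaped, $D_1$ is bounded,
$0\in D_1$ and $\overline{D}_1\subset D_0$.
\item[(F0)] $f:D\times[0,1]\to\R$ is bounded and Borel measurable.
\item[(F1)] $t^\alpha f(tx,a)\ge f(x,a)$ whenever $t\ge1$, $x\in D$, $tx\in D$
and $a\in[0,1]$.
\item[(F2)] For some $C>0$ we have $|f(x,a)-f(x,b)|\le C|a-b|$ for all $x\in D$
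and $a,b\in[0,1]$.
\item[(F3)] $f(x,\cdot)$ is nondecreasing for each $x\in D$.
\end{enumerate}

\begin{thm}\label{thm1}
Assume (S), (F0) and (F1). Let $u$ be a solution of \eqref{prob} with
$0\le u\le1$ in $D$, and let $\ell\in(0,1)$.
\begin{enumerate}
\item[(a)] If $D_0$ is bounded and (F2) holds, then $U(\ell)$ is starshaped and
strictly starshaped.
\item[(b)] If (F3) holds, then $U(\ell)$ is starshaped. Here $D_0$ may be
unbounded; in particular, $D_0=\rn$ is allowed.
\end{enumerate}
\end{thm}

This contains the three parts of \cite[Theorem 1.1]{JKS}, all of which assume
(F2) and a uniform exterior cone condition on $D$. Part (i) there is (b) for
bounded $D_0$, and part (iii) is (b) for $D_0=\rn$. Part (ii) is (a) under the
further assumptions that $D_0$ and $D_1$ are strictly starshaped and $0<u<1$ in
$D$.

The version with nonconstant data, \cite[Theorem 1.8]{JKS}, is covered as well.
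It concerns the problem
\begin{equation}\label{prob2}
-Lu=f(x,u)\ \text{ in } D,\qquad u=b_0\ \text{ in }\rn\setminus D_0,\qquad
u=b_1\ \text{ in }\overline{D}_1,
\end{equation}
with the same notion of solution.

\begin{thm}\label{thm2}
Let $b_0,b_1$ be bounded continuous functions on $\rn$ with starshaped
superlevel sets, and let $b_0=0$ on $\partial D_0$ and $b_1=1$ on
$\partial D_1$. Then Theorem \ref{thm1} remains true with \eqref{prob2} in place
of \eqref{prob}.
\end{thm}

As in the classical case $\alpha=2$ (see \cite{K,Sa}) and in \cite{JKS,J}, we
compare $u(tx)$ with $u(x)$. In \cite{JKS} the difference is viewed as a
supersolution of a fractional Schr\"odinger equation. The maximum principle for
that equation is deduced from the Feynman--Kac representation, the gauge theorem
and uniqueness results of Bogdan and Byczkowski \cite{BB1,BB2}. We replace all
of this by Lemma \ref{mean}, which comes from discarding part of the integral
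\eqref{def} at a maximum point.

Two observations make this lemma sufficient. First, the resulting estimate does
not involve the position of the maximum point, so it is stable under limits in
$t$. Thus, although we choose a critical dilation as in the proof of part (ii)
in \cite{JKS}, we do not have to find an interior contact point for it, which is
what the strictness assumptions provide there. Nor do we need the maximum
principle in narrow regions that usually enters the sliding method \cite{BN,WC}.
Second, the means of $u(tx)-u(x)$ over the balls of radii $R,tR,t^2R,\dots$ form
a telescoping series. This settles the unbounded case with no information on $u$
at infinity. The proof of part (iii) in \cite{JKS} instead appeals to a maximum
principle that requires $\liminf_{|x|\to\infty}(u(x)-u(tx))\ge0$, a condition
which is not among the stated hypotheses.

The ingredients of Lemma \ref{mean} are not new. For smooth functions it is a
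variant of the average inequality of Wu and Chen \cite[Lemma 1]{WC}, who also
add a bump function to turn a supremum into a maximum; see
\cite[Section 3]{DPTV} for related quantitative maximum principles. Evaluation
at contact points and mollification of weak solutions are familiar from the
theory of viscosity solutions \cite{CS,SeV}. No result of these papers is needed
below.

Section \ref{sec2} contains the notation and Lemma \ref{mean}. Both theorems are
proved in Section \ref{sec3}.

\section{Preliminaries}\label{sec2}

We write $B_r(z)$ for the open ball with centre $z$ and radius $r$, and set
\[
B_R=B_R(0),\qquad A_R(v)=\frac1{|B_R|}\int_{B_R}v,\qquad
K=\frac{2^{N+\alpha}}{c_{N,\alpha}|B_1|}.
\]
We fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta(0)=1$, and
standard mollifiers $\eta_\eps\in C_c^\infty(B_\eps)$.

For $\varphi\in C_c^\infty(\rn)$, the second difference in \eqref{def} is
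$O(\min\{1,|y|^2\})$ both in $L^\infty(dx)$ and in $L^1(dx)$. Hence $L\varphi$
is bounded and integrable, and Fubini's theorem gives, for bounded continuous
$v$,
\begin{equation}\label{conv}
L(v*\eta_\eps)(x)=\int_{\rn}v\;L[\eta_\eps(x-\cdot)].
\end{equation}
A change of variables in \eqref{def} shows that
$L[\varphi(\cdot/t)]=t^{-\alpha}(L\varphi)(\cdot/t)$ for $t>0$. Consequently
$\int v(t\,\cdot)\,L\varphi=t^{\alpha-N}\int v\,L[\varphi(\cdot/t)]$, and so, in
the sense of distributions,
\begin{equation}\label{scal}
Lv=g\ \text{ in } D\quad\Longrightarrow\quad
L[v(t\,\cdot)]=t^\alpha g(t\,\cdot)\ \text{ in } t^{-1}D .
\end{equation}

\begin{lemma}\label{mean}
Let $v$ be bounded and continuous on $\rn$, and let it attain its global maximum
at $z\in B_R$. If $Lv\le\kappa$ in the sense of distributions in a neighbourhood
of $z$, for a constant $\kappa$, then
\[
v(z)-A_R(v)\le KR^\alpha\kappa .
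\]
\end{lemma}

\begin{proof}
If $V\in C_b^2(\rn)$ has a global maximum at $x\in B_R$, then the first
integrand in \eqref{def} is nonnegative. Keeping only $y\in B_R$, where
$|x-y|\le2R$, we obtain
\begin{equation}\label{smooth}
V(x)-A_R(V)\le KR^\alpha\,LV(x).
\end{equation}
Choose $r>0$ such that $B_{2r}(z)\subset B_R$ and $Lv\le\kappa$ in $B_{2r}(z)$.
Let $\psi=\zeta((\cdot-z)/r)$, fix $\delta>0$, and put
\[
V=v*\eta_\eps+\delta\psi\in C^2_b(\rn).
\]
Outside $B_r(z)$ we have $V\le v(z)$, while $V(z)>v(z)$ for all small
$\eps\in(0,r)$. For such $\eps$, $V$ has a global maximum at some $x\in B_r(z)$,
and $V(x)>v(z)$. Since $\eta_\eps(x-\cdot)$ is a nonnegative test function in
$B_{2r}(z)$ with integral $1$, \eqref{conv} gives $L(v*\eta_\eps)(x)\le\kappa$.
Thus, by \eqref{smooth},
\[
v(z)-A_R(V)\le KR^\alpha\big(\kappa+\delta\|L\psi\|_\infty\big).
\]
Let $\eps\to0$ and then $\delta\to0$.
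\end{proof}

\section{Starshapedness}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $t>1$ let
\[
w_t(x)=u(tx)-u(x),\qquad \Omega_t=D\cap t^{-1}D .
\]
If $w_t\le0$ in $\rn$ for all $t>1$, then $u$ is nonincreasing along rays from
$0$, and all its superlevel sets are starshaped. By \eqref{scal} and (F1), in
the sense of distributions,
\begin{equation}\label{in}
Lw_t=f(x,u(x))-t^\alpha f(tx,u(tx))\le f(x,u(x))-f(x,u(tx))
\quad\text{in }\Omega_t .
\end{equation}
Moreover,
\begin{equation}\label{out}
w_t\le0\quad\text{in }\rn\setminus\Omega_t .
\end{equation}
Indeed, $b_0$ and $b_1$ are nonincreasing along rays, because their superlevel
sets are starshaped. Their boundary values then give $u\ge1$ in the bounded set
$\overline{D}_1$ and $u\le0$ outside $D_0$. Let $x\notin\Omega_t$. As $D_0$ and
$\overline{D}_1$ are starshaped, we have $x\in\overline{D}_1$ or $tx\notin D_0$.
If $x$ and $tx$ are both in $\overline{D}_1$ or both outside $D_0$, then
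$w_t(x)\le0$ by the monotonicity of $b_1$ or $b_0$. Otherwise
$u(tx)\le1\le u(x)$ or $u(tx)\le0\le u(x)$, respectively.

\medskip
\textbf{Proof of (a).}
Fix $R$ with $\overline{D}_0\subset B_R$ and let
$M(t)=\max_{\overline{B}_R}w_t$. The function $M$ is continuous, and
$M(t)\ge w_t(0)=0$. By \eqref{out}, $M(t)$ is the maximum of $w_t$ over $\rn$.
We claim that
\[
E=\{t>1:\ w_t(x)\ge0\text{ for some }x\in\Omega_t\}
\]
is empty.

For $t\in E$ the value $M(t)$ is attained at a point of $\Omega_t$. This follows
from \eqref{out} if $M(t)>0$, and from the definition of $E$ if $M(t)=0$. By
\eqref{in} and (F2), $Lw_t\le C|w_t|$ in $\Omega_t$. Since $w_t$ is continuous,
Lemma \ref{mean} applies at that point with every $\kappa>CM(t)$. Hence
\begin{equation}\label{key}
M(t)-A_R(w_t)\le KR^\alpha C\,M(t)\qquad\text{for all }t\in E .
\end{equation}
Suppose that $E\ne\emptyset$. Since $\Omega_t$ is empty for large $t$, the
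number $T=\sup E$ lies in $(1,\infty)$. For $t>T$ we have $M(t)=0$ by
\eqref{out}, so $M(T)=0$, that is, $w_T\le0$. Passing to the limit in
\eqref{key} along a sequence in $E$ that converges to $T$, we get
$A_R(w_T)\ge0$. Therefore $w_T=0$ in $B_R$, and for every $x\in B_R$
\[
u(x)=u(T^{-1}x)=u(T^{-2}x)=\dots=\lim_{k\to\infty}u(T^{-k}x)=u(0)\ge1 .
\]
This is false for $x\in B_R\setminus D_0$, and the claim follows.

Thus, for all $t>1$, we have $w_t<0$ in $\Omega_t$ and $w_t\le0$ in $\rn$. In
particular $U(\ell)$ is starshaped. Since $D_1\subset U(\ell)\subset D_0$, the
origin is an interior point of $U(\ell)$ and each ray from it meets
$\partial U(\ell)$. It does so only once, because
$\partial U(\ell)\subset\{u=\ell\}\subset D$ and $u(tx)<u(x)$ whenever
$x,tx\in D$ and $t>1$.

\medskip
\textbf{Proof of (b).}
Suppose that $M:=\sup_{\rn}w_t>0$ for some $t>1$. By \eqref{out}, \eqref{in} and
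(F3), we have $Lw_t\le0$ in the open set $\{w_t>0\}$. Put
\[
\delta=\frac{M}{2+2K\|L\zeta\|_\infty},\qquad v=w_t+\delta\,\zeta(\cdot/R),
\]
and fix $x_0$ with $w_t(x_0)>M-\delta$. For all large $R$ we have $v(x_0)>M$,
whereas $v\le M$ outside $B_R$. So $v$ has a global maximum at some $z\in B_R$,
and $v(z)>M$. Then $w_t(z)>M-\delta>0$, and hence
$Lv\le\delta R^{-\alpha}\|L\zeta\|_\infty$ near $z$. Lemma \ref{mean} yields
\[
M-\delta-A_R(w_t)\le v(z)-A_R(v)\le K\delta\|L\zeta\|_\infty .
\]
By the choice of $\delta$, this means that
\[
A_{tR}(u)-A_R(u)=A_R(w_t)\ge M/2\qquad\text{for all large }R .
\]
Summing over the radii $R,tR,t^2R,\dots$, we find that $A_{t^kR}(u)\to\infty$ as
$k\to\infty$. This is impossible, since $u$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The constant functions $b_0=0$ and $b_1=1$ satisfy the hypotheses of Theorem
\ref{thm2}.
\end{proof}

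\begin{thebibliography}{99}

\bibitem{BN} H. Berestycki and L. Nirenberg,
\emph{On the method of moving planes and the sliding method},
Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BB1} K. Bogdan and T. Byczkowski,
\emph{Potential theory for the $\alpha$-stable Schr\"odinger operator on bounded
Lipschitz domains}, Studia Math. 133 (1999), 53--92.

\bibitem{BB2} K. Bogdan and T. Byczkowski,
\emph{Potential theory of Schr\"odinger operator based on fractional Laplacian},
Probab. Math. Statist. 20 (2000), 293--335.

\bibitem{CS} L. Caffarelli and L. Silvestre,
\emph{Regularity theory for fully nonlinear integro-differential equations},
Comm. Pure Appl. Math. 62 (2009), 597--638.

\bibitem{DPTV} S. Dipierro, G. Poggesi, J. Thompson and E. Valdinoci,
\emph{Quantitative stability for overdetermined nonlocal problems with parallel
surfaces and investigation of the stability exponents}, arXiv:2308.11203.

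\bibitem{J} S. Jarohs,
\emph{Strong comparison principle for the fractional $p$-Laplacian and
applications to starshaped rings}, Adv. Nonlinear Stud. 18 (2018), 691--704;
arXiv:1706.01234.

\bibitem{JKS} S. Jarohs, T. Kulczycki and P. Salani,
\emph{Starshapedness of the superlevel sets of solutions to equations involving
the fractional Laplacian in starshaped rings}, Math. Nachr. 292 (2019),
1008--1021. Statements and numbering are quoted from arXiv:1701.02367.

\bibitem{K} B. Kawohl,
\emph{Starshapedness of level sets for the obstacle problem and for the
capacitory potential problem}, Proc. Amer. Math. Soc. 89 (1983), 637--640.

\bibitem{NR} M. Novaga and B. Ruffini,
\emph{Brunn--Minkowski inequality for the $1$-Riesz capacity and level set
convexity for the $1/2$-Laplacian}, arXiv:1401.4322.

\bibitem{Sa} P. Salani,
\emph{Starshapedness of level sets of solutions to elliptic PDEs},
Appl. Anal. 84 (2005), 1185--1197.

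\bibitem{SeV} R. Servadei and E. Valdinoci,
\emph{Weak and viscosity solutions of the fractional Laplace equation},
Publ. Mat. 58 (2014), 133--154.

\bibitem{SoV} N. Soave and E. Valdinoci,
\emph{Overdetermined problems for the fractional Laplacian in exterior and
annular sets}, J. Anal. Math. 137 (2019), 101--134.

\bibitem{WC} L. Wu and W. Chen,
\emph{Monotonicity of solutions for fractional equations with De Giorgi type
nonlinearities}, arXiv:1905.09999.

\end{thebibliography}

\end{document}
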